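\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Multiplicativity for Congruence Multipliers]{Multiplicity One and Multiplicativity Relations for Maass Waveforms on $PSL(2,\Z)$ with Congruence Multiplier}
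\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove multiplicity one for Maass waveforms on the modular group with any irreducible congruence multiplier system, scalar or vector valued, of integer or half-integer weight. In integer weight we factor every Fourier coefficient of a Hecke eigenform over the primes, with a Hecke recursion at each prime. For the eta multiplier this extends the multiplicativity relations of Str\"omberg to all indices and signs and removes his non-vanishing hypothesis. In that case we also show that the relations are complete: every homogeneous polynomial identity satisfied by more than half of the eigenforms follows from them.
\end{abstract}
\maketitle

\section{Introduction}

A basis of Hecke eigenforms is most useful when it is unique and when the eigenvalues account for all Fourier coefficients. For the modular group with trivial multiplier both facts go back to Hecke \cite{Hecke}. With a non-trivial multiplier system the classical argument can fail, because the coefficient of index one, against which all others are measured, need not occur in the Fourier series.

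Hecke operators for general multiplier systems are due to Wohlfahrt \cite{Wo}; see \cite{ZZ} for a recent treatment. Str\"omberg \cite{St1} applied them to Maass waveforms of weight $1\le k\le 11$ with multiplier $v_\eta^{2k}$. He found a basis whose coefficients $c(j)$ satisfy one family of relations for pairs of positive indices and another for pairs of negative indices. His theorem assumes $c(0)\neq0$, and when $k\nmid12$ its relations involve at most a quarter of the coefficients. Bruinier and Stein \cite{BS} constructed eigenbases for Weil representations and raised the problem of a newform theory for them. In half-integer weight, following Shimura \cite{Sh}, multiplicity one was proved for holomorphic forms with particular multiplier systems by Kohnen \cite{Ko}, Skoruppa and Zagier \cite{SZ} and Yang \cite{Ya}. A Shimura lift for Maass waveforms with multiplier $v_\eta$ is given in \cite{AA}.

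Here we treat all irreducible congruence multiplier systems together. We show that the eigenbasis is unique and factor the coefficients of its elements. The deep inputs are theorems of Ramakrishnan \cite{Ra} and Waldspurger \cite{W1,W2}. For the eta multiplier we obtain unconditional relations for all coefficients, and we prove that no further polynomial relations hold throughout the family.

\section{Basic Concepts and Notation}

Write $\Gamma=PSL(2,\Z)$, $\overline\Gamma=SL(2,\Z)$ and $e(z)=e^{2\pi iz}$, and let $\HH$ be the upper half-plane. We use the matrices
\[
T^x=\mat1x01,\qquad T=T^1,\qquad \dd(x)=\mat x001,\qquad \hh(x)=\mat x00{1/x}.
\]
The weight $k$ always lies in $\frac12\Z$. The reflection $Jf(z)=f(-\overline z)$ reverses its sign, so we take $k\ge0$. For $g=\mat abcd\in SL(2,\R)$ put $j_g(z)=e^{ik\operatorname{Arg}(cz+d)}$ and $f|g(z)=j_g(z)^{-1}f(gz)$.

Let $V$ be a finite-dimensional Hilbert space. A multiplier system of weight $k$ is a map $\rho:\overline\Gamma\to U(V)$ such that $\rho(-I)=e^{-\pi ik}$ and $j_\gamma(z)\rho(\gamma)$ is a factor of automorphy. It amounts to a representation of $\overline\Gamma$, or of its metaplectic double cover if $k\notin\Z$.

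\begin{defn}
For $k\in\Z$ we call $\rho$ a \emph{congruence} multiplier system if it is trivial on some $\Gamma(N)$. For $k\notin\Z$ we require instead that it agree with the theta multiplier $\left(\frac cd\right)$ on some $\Gamma(N)$ with $4\mid N$. The least such $N$ is the \emph{level}.
\end{defn}

Examples are the integer powers of the multiplier $v_\eta$ of Dedekind's eta function, and Weil representations. From now on $\rho$ is an irreducible congruence multiplier system of level $N$. It factors through $SL(2,\Z/N\Z)$ or a double cover of this group. Hence $V=\bigotimes_pV_p$, where $V_p=\C$ for $p\nmid N$.

\subsection{Maass waveforms}

Let $R$ be real or purely imaginary, taken up to sign. The space $\M(\Gamma,\rho,k,R)$ consists of the smooth $f:\HH\to V$ which decay rapidly at $i\infty$ and satisfy
\[
f|\gamma=\rho(\gamma)f\quad(\gamma\in\overline\Gamma),\qquad
\left(\Delta_k+\tfrac14+R^2\right)f=0,
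\]
where $\Delta_k=y^2(\partial_x^2+\partial_y^2)-iky\partial_x$. Small eigenvalues are allowed, so holomorphic cusp forms, multiplied by $y^{k/2}$, are included. The sum of these spaces over $R$ is $\M(\Gamma,\rho,k)$. We write Fourier expansions as
\[
f=\sum_{n\in\Z,\ n\ne0}a(n)\W_{n/N},\qquad
\W_\nu(z)=|\nu|^{-1/2}W_{\frac k2\sgn\nu,\,iR}(4\pi|\nu|y)e(\nu x).
\]
The vector $a(n)$ lies in the $e(n/N)$-eigenspace of $\rho(T)$.

For a prime $p\nmid N$ choose $A_p\in\overline\Gamma$ with $A_p\equiv\hh(p)\bmod N$. The Hecke operator attached to $\hh(p)$ is
\begin{equation}\label{eq:Tp}
\TT_pf=\sum_{\gamma\in\Gamma_0(p^2)\backslash\overline\Gamma}\rho(\gamma)^{-1}\rho(A_p)^{-1}\,(f|\hh(p))|\gamma .
\end{equation}
The choice of $A_p$ affects at most its sign. For integer $k$ we also put
\[
\vartheta_k(R)=\prod_{j=0}^{k-1}\Bigl(iR+j-\frac{k-1}2\Bigr),\qquad
\Lambda_{k,R}=\vartheta_k(R)^2=(-1)^k\prod_{j=0}^{k-1}\Bigl(R^2+\frac{(k-1-2j)^2}4\Bigr).
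\]
The second number is the constant $\Lambda_{k,R}$ of \cite{St1}.

\begin{defn}
Let $\chi$ be a Dirichlet character modulo $N$. A \emph{Hecke sequence} with character $\chi$ is a function $\lambda$ on the non-zero integers prime to $N$ such that $\lambda(1)=1$ and
\begin{equation}\label{eq:hecke}
\lambda(m)\lambda(n)=\Lambda_{k,R}^{\delta}\sum_{0<d\mid(m,n)}\chi(d)\,\lambda\Bigl(\frac{mn}{d^2}\Bigr).
\end{equation}
Here $\delta=1$ if $m$ and $n$ are both negative, and $\delta=0$ otherwise.
\end{defn}

To give a Hecke sequence is to give a square root $\lambda(-1)$ of $\Lambda_{k,R}$ and arbitrary numbers $\lambda(p)$ for $p\nmid N$.

\section{Main Results}

\begin{thm}\label{thm:main}
Let $\rho$ be an irreducible congruence multiplier system of weight $k$ and level $N$. Each space $\M(\Gamma,\rho,k,R)$ has an orthogonal basis of common eigenfunctions of the $\TT_p$, $p\nmid N$, with the following properties.
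\begin{enumerate}
\item[(a)] An element of $\M(\Gamma,\rho,k)$ which is an eigenfunction of all but finitely many $\TT_p$ is a multiple of a basis element. It is determined up to a scalar by these eigenvalues.

\item[(b)] Let $k\in\Z$. There are a character $\chi$ modulo $N$ and vectors $\ee_u\in V$, $u\in(\Z/N\Z)^\times$, depending only on $\rho$, such that each basis element satisfies
\[
a(n)=\lambda(n)\,\ee_n\qquad\text{for }(n,N)=1,
\]
where $\lambda$ is a Hecke sequence with character $\chi$. The vector $\ee_u$ spans the $e(u/N)$-eigenspace of $\rho(T)$, and not all $\ee_u$ are zero.

\item[(c)] In the situation of \textup{(b)}, each basis element satisfies
\[
a(n)=\lambda(\sgn n)\bigotimes_pw_p(n)\qquad\text{for all }n\neq0 .
\]
The function $w_p:\Q_p^\times\to V_p$ vanishes outside $\Z_p$ and is invariant under multiplication by units congruent to $1$ modulo $N\Z_p$. There are scalars $\lambda_p,\chi_p$ with
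\begin{equation}\label{eq:rec}
\lambda_pw_p(x)=w_p(px)+\chi_pw_p(x/p)\qquad(0\ne x\in N^2\Z_p).
\end{equation}
For $p\nmid N$ we have $w_p(p^j)=\lambda(p^j)$, $\lambda_p=\lambda(p)$ and $\chi_p=\chi(p)$.

\item[(d)] Let $k\notin\Z$. For each basis element and each $n\neq0$ there are locally constant functions $w_p:\Q_p^\times\to V_p$, almost all equal to $1$ on $\Z_p^\times$, such that
\[
a(nm^2)=\bigotimes_pw_p(m)\qquad\text{for all }m\geq1 .
\]
For $p\nmid N$ the value $w_p(m)$ depends only on $\ord_pm$.
\end{enumerate}
\end{thm}

The six scalar multiplier systems of integer weight $k$ are $v=v_\eta^{2r}$, where $0\le r\le11$ and $r\equiv k\bmod2$. Write $r/12=u/N$ in lowest terms. Then $v$ has level $N$, and only indices $n\equiv u\bmod N$ occur. Let $\chi_k$ be trivial for even $k$ and equal to $\left(\frac{-4}{\cdot}\right)$ for odd $k$.

\begin{cor}\label{cor:eta}
Let $k\in\Z$ and $v=v_\eta^{2r}$. The basis elements of $\M(\Gamma,v,k,R)$ can be normalized so that
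\begin{equation}\label{eq:eta}
f=\sum_{n\equiv u\bmod N}\lambda(n)\W_{n/N},
\end{equation}
where $\lambda$ is a Hecke sequence with character $\chi_k$. In particular, let $n_1,n_2,n_3\equiv u\bmod N$ be any non-zero integers, $s$ of which are negative. Then
\begin{equation}\label{eq:cubic}
a(n_1)a(n_2)a(n_3)=\Lambda_{k,R}^{\lfloor s/2\rfloor}
\sum_{0<d\mid(n_1,n_2)}\ \sum_{0<d'\mid(n_1n_2/d^2,\,n_3)}\chi_k(dd')\,
a\Bigl(\frac{n_1n_2n_3}{(dd')^2}\Bigr).
\end{equation}
\end{cor}

The next theorem says that nothing can be added to these relations.

\begin{thm}\label{thm:complete}
Let $k\in\Z$ and $v=v_\eta^{2r}\neq1$. List the basis elements $f_1,f_2,\dots$ of $\M(\Gamma,v,k)$ by increasing Laplace eigenvalue, with $R_j\geq0$ when $R_j$ is real. Let $P$ be a polynomial in $R$ and finitely many $a(n)$, $n\equiv u\bmod N$, which is homogeneous in the $a(n)$. Then one of the following holds.
\begin{enumerate}
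\item[(i)] $P$ vanishes at $a(n)=\lambda(n)$ for every $R$ and every Hecke sequence $\lambda$ with character $\chi_k$. Thus $P=0$ is a formal consequence of \eqref{eq:eta}.
\item[(ii)] The $j$ for which $f_j$ satisfies $P=0$ have density $0$.
\item[(iii)] $N=2$, and $P=0$ is a formal consequence of \eqref{eq:eta} together with one of the two equations $a(-1)=\pm\vartheta_k(R)a(1)$. The $j$ for which $f_j$ satisfies $P=0$ have density $\frac12$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:main} and Corollary \ref{cor:eta} are proved in Section \ref{sec:hecke}, and Theorem \ref{thm:complete} in Section \ref{sec:complete}.

\begin{rem}
The setting of \cite[Theorem 3.1]{St1} is $r=k$ with Laplace eigenvalue above $\frac14$. There $u$ is called $D$, and $c(j)=a(Nj+D)$. If $m\equiv1\bmod N$ is prime to $D$, then \eqref{eq:eta} gives $a(Dm)=c(0)\lambda(m)$. Take two such integers of the same sign and multiply \eqref{eq:hecke} by $c(0)^2$. The result is the two families of relations in that theorem, now with no condition on $c(0)$. For $D>1$ they involve only the indices $n$ with $D\,\|\,n$, whereas \eqref{eq:cubic} applies to all indices.
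\end{rem}

\begin{rem}
In the same setting $c(0)=\lambda(D)$. This is $1$ if $k\mid12$. Otherwise Theorem \ref{thm:complete} shows that it is non-zero for a set of basis elements of density one. We do not decide whether it can vanish for an individual form, which is a question of Lehmer type.
\end{rem}

\begin{rem}
A congruence multiplier system on a congruence subgroup, such as that of an eta quotient, can be induced to $\Gamma$ and decomposed into irreducible ones. Theorem \ref{thm:main} then applies to each summand.
\end{rem}

\begin{rem}
For holomorphic forms, splitting an eigenform by residue classes as in \eqref{eq:eta} is a classical device; see \cite{Hecke} and, for powers of $\eta$, \cite{Se1}. For Dirichlet characters the factor $\vartheta_k(R)$ appears in \cite[\S4]{DFI}. Local Whittaker functions were used in \cite{GHL} to factor the coefficients of a newform at the cusps of $\Gamma_0(N)$, and we use them in the same way.
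\end{rem}

\section{Hecke Operators and Congruence Multiplier Systems}\label{sec:hecke}

We pass to the adeles $\A$ of $\Q$. The standard facts used below are in \cite{Bump} for $GL(2)$ and in \cite{Ge,W1} for the metaplectic group.

Let $G=SL(2)$ if $k\in\Z$, and let $G$ be the double cover $Mp(2)$ otherwise. Let $K$ and $K_p$ be the inverse images in $G$ of $SL(2,\widehat\Z)$ and $SL(2,\Z_p)$. The congruence condition says that $\rho$ extends to a continuous representation $\bigotimes\rho_p$ of $K$, which is genuine if $k\notin\Z$. For $p\nmid N$ the group $SL(2,\Z_p)$ has a canonical lift to $K_p$, and $\rho_p$ is trivial on it.

By strong approximation, the formula
\[
\Phi(\gamma g\kappa)=\rho(\kappa)^{-1}(f|g)(i)\qquad(\gamma\in SL(2,\Q),\ g\in G(\R),\ \kappa\in K)
\]
identifies $\M(\Gamma,\rho,k)$ with $(\mathcal A[k]\otimes V)^K$. Here $\mathcal A$ is the space of cusp forms on $G(\A)$, and $[k]$ denotes the vectors of weight $k$.

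Let $p\nmid N$, $\gamma\in\overline\Gamma$ and $g\in G(\R)$, and let a subscript $p$ denote a $p$-component. Multiplying the argument on the left by the rational matrix $\hh(p)\gamma$ gives
\[
\Phi\bigl(g\gamma_p^{-1}\hh(p)_p^{-1}\bigr)=\pm\rho(\gamma)^{-1}\rho(A_p)^{-1}(f|\hh(p)|\gamma|g)(i).
\]
The sign is independent of $\gamma$, and is $+$ for $k\in\Z$. So, up to sign, \eqref{eq:Tp} is the spherical Hecke operator of $G(\Q_p)$ attached to $\hh(p)^{-1}$.

\subsection{Multiplicity one}

We begin with a local lemma, proved by Gelfand's method. For the larger group $GL(2,\Z_p)$ the corresponding statement is due to Casselman \cite{C2}. Explicit branching rules for $SL(2)$ are studied in \cite{Ne,KN}.

\begin{lem}\label{lem:local}
Let $p$ be any prime, and let $H$ be $GL(2,\Q_p)$ or $Mp(2,\Q_p)$. Let $K_p\subset H$ be $SL(2,\Z_p)$ or its inverse image, respectively. Then every irreducible admissible representation $\pi$ of $H$ is multiplicity free on $K_p$.
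\end{lem}

\begin{proof}
Consider the anti-automorphism $\sigma(g)=\dd(-1)g^{-1}\dd(-1)$, which sends $\mat abcd$ to $\mat dbca$. Conjugation by $GL(2,\Q_p)$ lifts to $Mp(2,\Q_p)$, so $\sigma$ lifts as well. It preserves $K_p$ and Haar measure, and it fixes the kernel of the covering.

The upper and lower unipotent groups have unique homomorphic lifts to the cover, since $\Q_p$ is $2$-divisible. Hence $\sigma$ fixes these lifts pointwise. An element of the cover with $a=d$ and $c\neq0$ has the form $\zeta T^y\mat10c1T^y$ with $\zeta$ in the kernel. So in both groups $\sigma$ fixes every element with $a=d$ and $c\ne0$.

We claim that $\sigma(g)$ is $K_p$-conjugate to $g$ whenever the matrix $\mat abcd$ of $g$ is not scalar. It suffices to prove this for one $K_p$-conjugate of $g$. If $\kappa\in K_p$ has first column $(x,y)^t$, then the lower left entry of $\kappa^{-1}g\kappa$ is
\[
cx^2+(d-a)xy-by^2 .
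\]
These values generate the fractional ideal $(b,c,d-a)$, which is therefore invariant under conjugation. One of the values at $(1,0)$, $(0,1)$, $(1,1)$ already generates it. We may thus assume that $c\neq0$ and $t=(d-a)/c\in\Z_p$. The element $g_0=T^{t/2}gT^{-t/2}$ has equal diagonal entries, so
\[
\sigma(g)=\sigma(T^{-t/2}g_0T^{t/2})=T^{t/2}g_0T^{-t/2}=T^tgT^{-t}.
\]
This proves the claim.

Let $\mathcal B$ be the convolution algebra of locally constant, compactly supported functions on $H$ that are invariant under $K_p$-conjugation. By the claim and continuity, $\sigma$ fixes every element of $\mathcal B$. It also reverses products, so $\mathcal B$ is commutative.

Now let $U$ be a compact open subgroup normalized by $K_p$. By Burnside's theorem, every endomorphism of $\pi^U$ is induced by a compactly supported bi-$U$-invariant function. If the endomorphism commutes with $K_p$, we can average this function over $K_p$ and take it in $\mathcal B$. Hence $\operatorname{End}_{K_p}(\pi^U)$ is commutative. As $U$ can be arbitrarily small, the lemma follows.
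\end{proof}

We need the following two global theorems.
\begin{enumerate}
\item[(R)] Let $\pi,\pi'$ be unitary cuspidal representations of $GL(2,\A)$ with $\operatorname{Ad}\pi_p\cong\operatorname{Ad}\pi'_p$ for almost all $p$. Then $\pi'\cong\pi\otimes\mu$ for an idele class character $\mu$ \cite[Theorem 4.1.2]{Ra}.
\item[(W)] Two irreducible subspaces of genuine cusp forms on $Mp(2,\A)$ coincide if they are isomorphic at almost all places and have the same central character \cite{W1,W2}.
\end{enumerate}
Statement (W) is contained in Waldspurger's description of the discrete spectrum; see also \cite{GL}. A near equivalence class is a multiplicity free sum of tensor products of members of local packets, and distinct members of a packet have distinct central characters. For unary theta series the packets consist of the even and odd Weil representations.

\begin{prop}\label{pro:one}
The space $\M(\Gamma,\rho,k)$ is an orthogonal sum of lines which are stable under $\Delta_k$ and all $\TT_p$. Two different lines have different $\TT_p$-eigenvalues for infinitely many $p$.
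\end{prop}

\begin{proof}
If $k\in\Z$, let $\pi$ run over the cuspidal representations of $GL(2,\A)$ that are trivial on positive real scalars. If $k\notin\Z$, let it run over the genuine cuspidal representations of $Mp(2,\A)$. We have
\[
\pi(\rho):=(\pi[k]\otimes V)^K\cong\pi_\infty[k]\otimes\bigotimes_p(\pi_p\otimes V_p)^{K_p}.
\]
The weights of $\pi_\infty$ are simple, so Lemma \ref{lem:local} gives $\dim\pi(\rho)\le1$. The operators $\Delta_k$ and $\TT_p$ preserve $\pi(\rho)$.

Let $k\notin\Z$. Then $\M(\Gamma,\rho,k)$ is the orthogonal sum of the $\pi(\rho)$. If $\pi(\rho)\ne0$, the central character of $\pi_\infty$ is determined by $k$. That of $\pi_p$ is determined by $\rho_p$, because the centre lies in $K_p$. For $p\nmid N$ the operator $\TT_p$ generates the genuine spherical Hecke algebra, so its eigenvalue determines $\pi_p$. Now apply (W).

Let $k\in\Z$, and let $\M_\pi\subset\M(\Gamma,\rho,k)$ be the image of $\pi(\rho)$ under restriction to $SL(2,\A)$. The components of a waveform $f$ are cusp forms on $\Gamma(N)$. They lift to cusp forms on $GL(2,\A)$ that are invariant under the matrices in $GL(2,\widehat\Z)$ congruent to $\mat *001$ modulo $N$. This extends $\Phi$ to $GL(2,\A)$. Decomposing the extension according to $\pi$ and averaging over $K$, we see that the $\M_\pi$ span $\M(\Gamma,\rho,k)$.

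If $p\nmid N$ and $\pi_p$ is unramified with Satake parameters $\alpha,\beta$, then $\TT_p$ acts on $\M_\pi$ by
\[
p(\alpha/\beta+\beta/\alpha)+p-1 .
\]
This number determines $\operatorname{Ad}\pi_p$. Suppose that two lines $\M_\pi$ and $\M_{\pi'}$ have the same eigenvalues for almost all $p$. By (R) and multiplicity one for $GL(2)$, the space $\pi'$ is obtained from $\pi$ on multiplication by $\mu\circ\det$. This factor is $1$ on $SL(2,\A)$, so $\M_\pi=\M_{\pi'}$. Finally, $\TT_p$ is self-adjoint, since $\hh(p)$ and its inverse lie in the same double coset. Hence distinct lines are orthogonal.
\end{proof}

This gives the basis and part (a) of Theorem \ref{thm:main}.

\subsection{The operator $\Theta$}

Let $k\in\Z$ and $L_l=iy\partial_x-y\partial_y+\frac l2$. As in \cite{St1}, we use the operator of Maass
\[
\Theta=JL_{2-k}\cdots L_{k-2}L_k,
\]
which is $J$ when $k=0$. The operator $L_l$ takes the function $\W_\nu$ of weight $l$ to a multiple of the one of weight $l-2$. The factor is $-(R^2+(l-1)^2/4)$ for $\nu>0$ and $1$ for $\nu<0$; see \cite[\S2.3]{AA}. Therefore
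\begin{equation}\label{eq:theta}
\Theta\W_\nu=\Lambda_{k,R}\W_{-\nu},\qquad\Theta\W_{-\nu}=\W_\nu\qquad(\nu>0).
\end{equation}
Let $\psi=\prod\psi_v$ be the character of $\Q\backslash\A$ with $\psi_\infty(x)=e(x)$, and put $g_z=T^x\dd(y)$.

\begin{lem}\label{lem:infty}
Let $\pi$ be a cuspidal representation of $GL(2,\A)$ as above, with $\pi_\infty[k]\ne0$. Its archimedean Whittaker function of weight $k$ can be normalized so that
\[
W_\infty(\dd(\nu)g_z)=\lambda(\sgn\nu)|\nu|^{1/2}\W_\nu(z),\qquad
\lambda(1)=1,\quad\lambda(-1)^2=\Lambda_{k,R}.
\]
\end{lem}

\begin{proof}
By the Whittaker equation and moderate growth,
\[
F_\pm(z):=W_\infty(\dd(\pm1)g_z)=C_\pm\W_{\pm1}(z),
\]
where $C_+$ and $C_-$ are not both zero. Lowering the weight $k$ times and then translating by $\dd(-1)$ preserves the line $\pi_\infty[k]$, and so acts on it by a scalar $t$. Since $g_z\dd(-1)=\dd(-1)g_{-\overline z}$, this means that $\Theta F_\mp=tF_\pm$. By \eqref{eq:theta} we get $C_-=tC_+$ and $\Lambda_{k,R}C_+=tC_-$. Thus $C_+\neq0$ and $t^2=\Lambda_{k,R}$. Normalize by $C_+=1$ and replace $z$ by $|\nu|z$.
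\end{proof}

\subsection{Fourier coefficients}

Let $k\in\Z$, let $f$ span $\M_\pi$, and let $\Phi\in\pi(\rho)$ restrict to $f$. We may twist $\pi$ and $\Phi$ by any finite order character without changing $f$. Let $U=\prod U_p$ be the kernel of $GL(2,\widehat\Z)\to GL(2,\Z/N\Z)$. Fix an irreducible representation $\tau$ of $GL(2,\Z/N\Z)$ whose restriction to $SL(2,\Z/N\Z)$ contains the dual $\rho^\vee$.

\begin{lem}\label{lem:twist}
After a twist, $\Phi$ is invariant under $U$, and its components generate a representation of $GL(2,\Z/N\Z)$ isomorphic to $\tau$.
\end{lem}

\begin{proof}
Conjugation by $U$ does not change an element of $K$ modulo $N$. So $U$ preserves the line $\pi(\rho)$. It acts there by a character which is trivial on $U\cap K$, and which is therefore a character of the determinant. Extend this character to $\widehat\Z^\times\cong\Q^\times\R_{>0}\backslash\A^\times$ and twist by its inverse. Then $\Phi$ is $U$-invariant.

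The components of $\Phi$ span the only copy of $\rho^\vee$ in $\pi[k]^U$. So they lie in an irreducible $GL(2,\Z/N\Z)$-submodule $\tau'$. The abelian group $(\Z/N\Z)^\times$ acts on the non-zero space $\operatorname{Hom}_{K}(\tau,\tau')$. An eigenvector identifies $\tau'$ with a twist of $\tau$ by a character modulo $N$. A second twist removes this character and preserves $U$-invariance.
\end{proof}

We keep this normalization. The central character $\omega$ of $\pi$ is then determined by $\tau$. Hence so is the Dirichlet character $\chi$ modulo $N$ given by $\chi(p)=\omega_p(p)$ for $p\nmid N$.

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(c)}]
As $\Phi$ is a pure tensor, so is its Whittaker function $W=W_\infty\otimes\bigotimes W_p$, where $W_p$ has values in $V_p$. Put
\[
w_p(x)=|x/N|_p^{-1/2}W_p(\dd(x/N)).
\]
After rescaling $f$, we may assume that $W_\infty$ is as in Lemma \ref{lem:infty} and that $w_p(1)=1$ for $p\nmid N$. The expansion $f(z)=\sum_{\nu\in\Q^\times}W(\dd(\nu)g_z)$ and the product formula give the stated expression for $a(n)$. Invariance of $W_p$ under $U_p$ gives the assertions about the support and invariance of $w_p$.

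For $p\nmid N$ the formula for the spherical Whittaker function reads
\[
\sum_{j\ge0}w_p(p^j)X^j=(1-w_p(p)X+\chi(p)X^2)^{-1}.
\]
This proves \eqref{eq:rec} for such $p$. It also shows that $\lambda(n)=\lambda(\sgn n)\prod_{p\nmid N}w_p(n)$ is a Hecke sequence.

Now let $p^l\,\|\,N$ with $l\ge1$. Define $B(X)=1-\lambda_pX+\chi_pX^2$ to be
\[
(1-\mu_1(p)X)(1-\mu_2(p)X),\qquad 1-\mu_1(p)p^{-1/2}X,\qquad\text{or}\qquad 1,
\]
according as $\pi_p$ is the principal series $\pi(\mu_1,\mu_2)$, the Steinberg representation twisted by $\mu_1$, or supercuspidal. Let $\mu$ be a character of $\Q_p^\times$ with $\mu(p)=1$. Write $L(s,\pi_p\otimes\mu)=B_\mu(p^{-s})^{-1}$, and let $c_\mu$ be the conductor exponent of $\pi_p\otimes\mu$. In each of the three cases $B_\mu$ divides $B$, and $c_\mu+\deg B_\mu\ge2$.

Each component of $x\mapsto W_p(\dd(x))$ is a sum of $U_p$-fixed Kirillov functions $\xi$ for which $\mu\xi$ is $\Z_p^\times$-invariant. Here $\mu$ depends on $\xi$, is trivial on $1+p^l\Z_p$, and satisfies $\mu(p)=1$. The function $\xi'(x)=(\mu\xi)(x/N)$ belongs to the Kirillov model of $\pi_p\otimes\mu$. It is fixed by all matrices in $GL(2,\Z_p)$ with bottom row congruent to $(0,1)$ modulo $p^{2l}$.

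By the theory of local newforms \cite{C1,Sch}, such vectors are spanned by the functions $\xi_0(x/p^i)$ with $0\le i\le2l-c_\mu$. The new vector $\xi_0$ satisfies $\sum_jp^{j/2}\xi_0(p^j)X^j=B_\mu(X)^{-1}$. Therefore $B(X)\sum_jp^{j/2}\xi'(p^j)X^j$ is a polynomial of degree at most
\[
(2-\deg B_\mu)+(2l-c_\mu)\le2l .
\]
The vanishing of its coefficients of degree greater than $2l$ is \eqref{eq:rec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(b)}]
For $(n,N)=1$ put $\ee_n=\bigotimes_{p\mid N}w_p(n)$. This depends only on $n$ modulo $N$, and $a(n)=\lambda(n)\ee_n$. Since $\rho_p(T)w_p(x)=\psi_p(-x/N)w_p(x)$, the vector $\ee_u$ lies in the $e(u/N)$-eigenspace of $\rho(T)$. By irreducibility the values of $f$ span $V$, and hence so do its coefficients. Thus $\ee_u$ spans that eigenspace.

If $p^l\,\|\,N$ with $l\geq 1$, the conjugates of $T^{p^{l-1}}$ generate the kernel of $SL(2,\Z/p^l\Z)\to SL(2,\Z/p^{l-1}\Z)$. As $N$ is minimal, $\rho_p(T)$ has an eigenvalue of order $p^l$. So $\rho(T)$ has one of order $N$, and some $\ee_u$ is non-zero.

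It remains to show that the family $(\ee_u)$ is independent of $f$ up to a common scalar. Let $\ell$ be the Whittaker functional of the finite part $\pi_{\rm fin}$, composed with translation by $\dd(1/N)$. Up to a common scalar,
\[
\ee_u=(\ell\circ\tau(\dd(u))\otimes1)\,\Phi_{\rm fin},
\]
where $\Phi_{\rm fin}$ spans the line $(\tau\otimes V)^K$. The functional $\ell$ transforms under $T^b$, $b\in\widehat\Z$, by the character $\psi(b/N)$.

This character occurs at most once in $\pi_{\rm fin}^U$. Indeed, for $p\mid N$, a $U_p$-fixed Kirillov function with this character is supported on $N^{-1}(1+N\Z_p)$ and is constant there. So the restriction of $\ell$ to $\tau$ is determined by $\tau$ up to a scalar. Rescaling $f$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(d)}]
Now $k\notin\Z$. For $\nu\in\Q^\times$ put
\[
W^\nu(g)=\int_{\Q\backslash\A}\Phi(T^xg)\psi(-\nu x)\,dx .
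\]
Invariance under $\hh(m)\in SL(2,\Q)$ gives $W^{\nu m^2}(g)=W^\nu(\hh(m)g)$. Take $\nu=n/N$. We may assume $W^\nu\neq0$, since otherwise all $a(nm^2)$ vanish. The vector $\Phi$ is a pure tensor, and local Whittaker models for $Mp(2)$ are unique \cite{W1}. Hence $W^\nu=W_\infty\otimes\bigotimes W_p$.

In Kubota's coordinates the rational element $\hh(m)$ is the product of the local elements $(\hh(m),1)$. Let $\gamma_p$ be the normalized Weil index. It satisfies $\gamma_p(xy)=(x,y)_p\gamma_p(x)\gamma_p(y)$ and is $1$ on units for odd $p$. Also $\prod_p\gamma_p(m)=1$ for rational $m>0$. Put
\[
w_p(x)=\gamma_p(x)|x|_p^{-1}W_p((\hh(x),1)).
\]
For $p\nmid N$ this is invariant under units, because the cocycle on the diagonal torus is also the Hilbert symbol $(x,y)_p$. As a function of $z$, the archimedean factor of $W^{\nu m^2}$ is $Cm\W_{\nu m^2}(z)$ with $C$ independent of $m$. So $a(nm^2)=C\bigotimes w_p(m)$, and we absorb $C$ into $w_2$.
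\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eta}]
Part (b) gives \eqref{eq:eta} once we identify $\chi$. Let $d>0$ be prime to $N$. Since $N\mid12$, we have $d^2\equiv1\bmod N$, so $dI\in\hh(d)U_p$ for $p\mid N$. Therefore
\[
\chi(d)=\prod_{p\mid N}\omega_p(d)^{-1}=\prod_{p\mid N}\rho_p(\hh(d)).
\]
For each $p\mid N$ we have $\hh(d)\equiv\pm I\bmod N\Z_p$. The character $\rho_3$ has odd order, so $\rho_3(-I)=1$ and $\rho_2(-I)=v(-I)=(-1)^k$. For odd $k$ we have $4\mid N$. It follows that $\chi=\chi_k$.

Two applications of \eqref{eq:hecke} give \eqref{eq:cubic}, because all indices on its right side are congruent to $u^3\equiv u$ modulo $N$.
\end{proof}

\section{Completeness of the Relations}\label{sec:complete}

Let $k$ and $v$ be as in Theorem \ref{thm:complete}, and write $\chi=\chi_k$. For $m>0$ prime to $N$ define operators on smooth functions on $\HH$ by
\[
H_mg(z)=\frac1{\sqrt m}\sum_{ad=m,\ d>0}\chi(a)\sum_{b=0}^{d-1}g\Bigl(\frac{az+Nb}d\Bigr),\qquad H_{-m}=H_m\Theta .
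\]

\begin{lem}\label{lem:H}
If $f$ is given by \eqref{eq:eta}, then $H_mf=\lambda(m)f$ for every $m\equiv1\bmod N$ of either sign.
\end{lem}

\begin{proof}
For $(s,N)=1$ put $f^{(s)}=\sum_{n\equiv s\bmod N}\lambda(n)\W_{n/N}$. Let $m>0$ be prime to $N$. The sum over $b$ selects the indices divisible by $d$, and so
\[
H_mf^{(s)}=\sum_{ad=m}\chi(a)\sum_{dn\equiv s\bmod N}\lambda(dn)\W_{an/N}=\lambda(m)f^{(ms)}.
\]
The last step uses \eqref{eq:hecke} and $d^2\equiv1\bmod N$. By \eqref{eq:theta} we also have $\Theta f^{(s)}=\lambda(-1)f^{(-s)}$. The lemma follows.
\end{proof}

Fix a square root of each $\chi(p)$. For $R>0$ we give a Hecke sequence coordinates $(\epsilon,y)$ by
\[
\lambda(-1)=\epsilon\,\vartheta_k(R),\quad\epsilon=\pm1,\qquad\lambda(p)=\chi(p)^{1/2}y_p .
\]
Let $\lambda_j$ be the sequence attached to $f_j$ in Section \ref{sec:hecke}. Its coordinates $y_p$ are real with $|y_p|\le p^{1/2}+p^{-1/2}$, because $\pi_p$ is unitary. Every character $\mu$ modulo $N$ is real. So $\mu\lambda_j$ is again a Hecke sequence with character $\chi$, and it gives the same waveform up to sign.

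The next result is an analogue of Sarnak's theorem for the trivial multiplier \cite{Sa}. The finitely many $f_j$ with Laplace eigenvalue at most $\frac14$ play no role in it.

\begin{prop}\label{pro:equi}
Let $S$ be a finite set of primes not dividing $N$. Averaged over $\mu$, the points $(\epsilon,(y_p)_{p\in S})$ attached to $\mu\lambda_j$ are equidistributed as $j\to\infty$. The limit is the product of the uniform measure on $\{\pm1\}$ and the measures
\[
\frac{p+1}{2\pi}\,\frac{\sqrt{4-y_p^2}}{(p^{1/2}+p^{-1/2})^2-y_p^2}\,dy_p\qquad\text{on }[-2,2].
\]
\end{prop}

\begin{proof}
Define polynomials $X_l$ by $X_l(2\cos\phi)=\sin((l+1)\phi)/\sin\phi$. For $m=\prod p^{l_p}$ put $Y_m=\prod X_{l_p}(y_p)$ and $Y_{-m}=\epsilon Y_m$. The integral of $Y_m$ against the stated measure is $\beta_m=m^{-1/2}$ if $m$ is a square, and $\beta_m=0$ otherwise \cite[\S2]{Se2}. By the Weierstrass approximation theorem it suffices to show that $Y_m$ has mean $\beta_m$.

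We have $Y_m(\mu\lambda_j)=\mu(m)Y_m(\lambda_j)$. If $m\not\equiv1\bmod N$, then $m$ is not a square and the average over $\mu$ is zero. So let $m\equiv1\bmod N$.

Rescale the $f_j$ to have norm one, and put $E_j=\frac14+R_j^2$. Since $v(T)\ne1$, there is no continuous spectrum and the $f_j$ are complete. Weyl's law reads $\#\{j:E_j\le X\}\sim X/12$; see \cite{Hej}. Consider the heat kernel
\[
\mathcal K_t(w,z)=\sum_je^{-tE_j}f_j(w)\overline{f_j(z)} .
\]
We use two standard local facts as $t\to0$. First, $t\mathcal K_t(z,z)\to1/(4\pi)$ away from the elliptic points. Second, $\mathcal K_t(w,z)$ and all its derivatives tend to $0$ if $w\notin\Gamma z$.

By Weyl's law the integral of $t\mathcal K_t(z,z)$ over $\Gamma\backslash\HH$ tends to $1/12$. This is the integral of its pointwise limit, since the area is $\pi/3$. By Scheff\'e's lemma, $t\mathcal K_t(z,z)$ therefore converges in $L^1$.

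Put $s=0$ if $m>0$ and $s=k/2$ if $m<0$. Lemma \ref{lem:H} gives
\begin{equation}\label{eq:heat}
t^{1+s}\sum_j\lambda_j(m)e^{-tE_j}|f_j(z)|^2=t^{1+s}\bigl(H_m\mathcal K_t(\cdot,z)\bigr)(z).
\end{equation}
Each term of $H_m$ evaluates a function, or a derivative of it, at the image of $z$ under an isometry. This isometry belongs to $\Gamma$ only if $m>0$, $a=d$ and $b=0$. Any other isometry sends almost every $z$ outside $\Gamma z$. So for almost every $z$, \eqref{eq:heat} tends to $\chi(\sqrt m)\beta_m/(4\pi)$ if $m$ is a square, and to $0$ otherwise.

Since $\lambda_j(m)\ll_m(1+|E_j|)^s$, the left side of \eqref{eq:heat} is $O(t\mathcal K_{t/2}(z,z))$ for $t\le1$. This majorant converges in $L^1$, so we may integrate the limit. Using $\vartheta_k(R_j)\sim i^kE_j^{k/2}$ when $m<0$, we obtain
\[
t^{1+s}\sum_{E_j>1/4}E_j^sY_m(\lambda_j)e^{-tE_j}\longrightarrow\frac{\beta_m}{12}.
\]
The numbers $Y_m(\lambda_j)$ are real and bounded. Apply Karamata's Tauberian theorem to the positive weights $E_j^s(C+Y_m(\lambda_j))$ with $C$ large, and subtract the contribution of $C$ by Weyl's law. This gives
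\[
\sum_{1/4<E_j\le X}E_j^sY_m(\lambda_j)=\Bigl(\frac{\beta_m}{12}+o(1)\Bigr)X^{1+s},
\]
where we used that $\beta_m=0$ if $s>0$. For $s=0$ this is the required mean. For $s>0$ the mean is $0$ by partial summation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
Substitute $a(n)=\lambda(n)$ in $P$. For each sign $\epsilon$ this gives a polynomial $Q_\epsilon(R,y)$ in $R$ and finitely many $y_p$. If both polynomials vanish identically, we are in case (i).

Let $q_\epsilon(y)$ be the leading coefficient of $Q_\epsilon$ in $R$, with $q_\epsilon=0$ if $Q_\epsilon=0$. Suppose that $f_j$ satisfies $P=0$ and that $R_j\ge1$. By homogeneity, $Q_\epsilon(R_j,y)=0$ at the point $(\epsilon,y)$ of each $\mu\lambda_j$. As $y$ is bounded, $|q_\epsilon(y)|\ll1/R_j$ at these points.

By Proposition \ref{pro:equi}, the upper density of such $j$ is at most the measure of the closed set $\{(\epsilon,y):|q_\epsilon(y)|\le\delta\}$, for every $\delta>0$. The real zeros of a non-zero polynomial have measure zero. Letting $\delta\to0$, we find that the upper density is at most $\frac12\#\{\epsilon:Q_\epsilon=0\}$. If neither polynomial vanishes identically, this is case (ii).

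Suppose finally that exactly one $Q_\epsilon$ vanishes identically. If $N>2$, there is an odd character $\mu$ modulo $N$, and homogeneity gives
\[
Q_{-\epsilon}\bigl(R,(\mu(p)y_p)\bigr)=\pm Q_\epsilon(R,y),
\]
a contradiction. So $N=2$. Then $P=0$ holds whenever $a(-1)=\epsilon\vartheta_k(R)a(1)$. These forms have density $\frac12$ by Proposition \ref{pro:equi}, which matches the upper bound. This is case (iii).
\end{proof}

\section{Numerical Examples}

We illustrate Corollary \ref{cor:eta} with coefficients from the tables of \cite{St1}, in the indexing $c(j)$ used there. None of the identities below is among those listed in \cite[Theorem 3.1]{St1}.

\begin{example}
Take $k=r=2$ and $R=2.9564589\ldots$, so that $c(j)$ is proportional to $\lambda(6j+1)$. The identity $\lambda(7)\lambda(-5)=\lambda(-35)$ mixes the two signs and reads
\[
c(1)c(-1)=c(0)c(-6).
\]
Both sides are $18.20361098\ldots$.
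\end{example}

\begin{example}
Take $k=r=5$ and $R=3.6624068\ldots$, so that $c(j)=C\lambda(12j+5)$ for a constant $C$. Neither $\lambda(1)$ nor $\lambda(-1)$ occurs among the coefficients. From $\lambda(77)\lambda(-19)=\lambda(209)\lambda(-7)$ we get
\[
c(6)c(-2)=c(17)c(-1).
\]
No index here is divisible by $5$, and both sides are $1977.20988\ldots$.

The constant $C$ can be recovered up to sign from \eqref{eq:cubic}. The triples $(5,5,5)$ and $(5,5,-7)$ give
\[
C^2=\frac{c(0)^3}{c(10)+2c(0)}=\frac{c(0)^2c(-1)}{c(-15)+c(-1)} .
\]
The tabulated values make these quotients $1.495182$ and $1.495183$.
\end{example}

\end{document}
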